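\documentclass{amsart}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Multicanonical Sampling at Less than Surface-Order Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
At a first order phase transition on an $L^d$ lattice, canonical simulations slow down like $\exp(cL^{d-1})$. For the $q$-state Potts model with large $q$, in any dimension $d\ge2$, we construct a Monte Carlo algorithm which provably lowers this exponent by one power of $L$. In $\exp(L^{d-2}(\ln L)^{O(1)})$ operations it finds the spectral density, with vanishing relative error, at every energy of the coexistence range, and it generates independent multicanonical configurations. Neither the weight factors nor the transition temperature have to be supplied. We also prove that conventional multicanonical simulations cannot do this: with single-spin updates, every choice of energy-dependent weights leaves a tunneling time of at least order $\exp(L^{d-1})$.
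\end{abstract}

\maketitle

\section{Introduction and Summary}

How much computer time does it take to reach the rare configurations between two coexisting phases? At a first order transition on a torus of $V=L^d$ sites the canonical energy distribution has two peaks, and the valley between them is suppressed like
\begin{equation}\label{ratio}
P_{\min}/P_{\max}\approx\exp(-2f^sL^{d-1}).
\end{equation}
Binder's method \cite{Bi82} extracts the interface tension $f^s$ from this ratio, but a canonical simulation needs a time of \emph{surface order}, $\exp(cL^{d-1})$, to see the valley. Berg and Neuhaus \cite{BeNe92} proposed to sample with weights close to the inverse spectral density $1/n(E)$, an idea related to umbrella sampling \cite{ToVa77}. Berg's review \cite{Be00} describes a recursion for these weights. From a random walk picture it estimates the cost to be at best $V^2$, or $V^{2.5}$ with the recursion, and it concludes that the exponential slowing down is overcome.

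Later work has qualified this conclusion. As the energy changes, the minority phase has to turn from a droplet into a slab \cite{LeZi90}. Neuhaus and Hager \cite{NeHa03} showed, by droplet theory and simulations, that this brings back a barrier of surface order. Bauer et al.\ \cite{Ba10} found the same behavior for the large-$q$ Potts model with optimized weights. They left open whether one can do better and suggested ensembles in several variables. Shape-dependent weights \cite{Wi16} and irreversible updates \cite{VoLi26} have since been studied numerically.

On the rigorous side, Borgs, Chayes and Tetali \cite{BCT} proved for large $q$ that heat bath and Swendsen--Wang dynamics mix in time $\exp(\Theta(L^{d-1}))$ at the transition. The algorithms of ref.~\cite{BCHPT}, building on \cite{HPR}, treat the canonical ensemble with error $\epsilon$ in a time polynomial in $V/\epsilon$. To resolve the valley one would need $\epsilon$ as small as (\ref{ratio}). Fixed values of an extensive variable are reached in ref.~\cite{JPSS}, for other models, in single-phase regimes. For $n(E)$ throughout the coexistence range in $d\ge3$ we know of no earlier bound better than the $\exp(O(L^{d-1}))$ of the transfer matrix.

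We consider spins $\sigma_y\in\{1,\dots,q\}$ on the torus $(\mathbb Z/L\mathbb Z)^d$. A nearest neighbor bond is \emph{satisfied} if its two spins agree. The number of satisfied bonds is $S(\sigma)$, the energy is $E=-S$, and $n(E)$ is the number of configurations of energy $E$. At the transition point $\beta_c$ the energy distribution is
\[
P(E)=n(E)\,e^{-\beta_cE}/Z(\beta_c),\qquad Z(\beta)=\sum_E n(E)\,e^{-\beta E}.
\]
The \emph{coexistence range} $I_L$ is the smallest interval of integers which contains all $E$ with $P(E)\ge\exp(-L^{d-1})$. It includes both peaks and everything between them. In counting operations we give unit cost to real arithmetic, comparisons, $\exp$, $\ln$ and uniform random numbers.

\begin{theorem}\label{main}
Let $d\ge2$, $q\ge q_0(d)$, $L\ge L_0(d,q)$ and $\epsilon=\exp(-L^{d-2}\ln^2L)$. There is a Monte Carlo algorithm with input $d,q,L$ which uses at most
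\begin{equation}\label{cost}
\exp\bigl(C(d,q)\,L^{d-2}(\ln L)^{4d+8}\bigr)
\end{equation}
operations and, with probability at least $1-\epsilon$, returns numbers $\widehat n(E)$ with
\[
|\widehat n(E)/n(E)-1|\le\epsilon\quad\text{for all }E\in I_L .
\]
Given such numbers and any $E\in I_L$, it generates at the cost (\ref{cost}) a configuration whose law is within total variation distance $\epsilon$ of the uniform law at energy $E$.
\end{theorem}

Choosing $E$ uniformly from the desired part of $I_L$ gives the multicanonical ensemble, and re-weighting gives the ratio (\ref{ratio}) with relative error $O(\epsilon)$. Our main interest is in $d\ge3$. In three dimensions the cost falls from $\exp(cL^2)$ to $\exp(L(\ln L)^{O(1)})$. The second result shows that no tuning of the conventional method achieves this.

\begin{theorem}\label{slow}
For $d\ge2$ there is $\nu_0\in(0,1/4)$ such that the following holds for $q\ge q_0(d)$ and $L\ge L_0(d,q)$. Let $w(E)\ge0$ be arbitrary weights. Let $\sigma_0,\sigma_1,\dots$ be a random sequence of configurations in which each has the law proportional to $w(E(\sigma))$ and each step changes at most one spin. The probability that within $t$ steps the energy visits both the lower half of $I_L$ and its uppermost fraction $\nu_0$ is at most $(t+1)\exp(-L^{d-1})$.
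\end{theorem}

This confirms the picture of ref.~\cite{NeHa03} for large $q$ in all dimensions, and it includes irreversible chains.

The algorithm of Theorem~\ref{main} consists of two steps:
\begin{enumerate}
\item Generate the large interfaces by a recursion, at a prescribed temperature and a prescribed volume of the ordered phase. Then fill in the bulk fluctuations.
\item Mix over temperatures and volumes, and re-weight with the exactly known sampling probabilities.
\end{enumerate}
The gain has a geometric reason. A cut through the lattice contains $L^{d-1}$ spins, but a well-chosen cut meets the interfaces in only about $L^{d-2}$ places. We never need to know the shape of the interfaces, or whether they are rough.

Several tools are borrowed. The contour representation is that of ref.~\cite{BCT}, and the separation of small from large contours comes from the theory of the Wulff construction \cite{DKS}. The algorithmic use of truncated cluster expansions follows \cite{HPR,BCHPT}. Recursion over sparsely crossed cuts was used by Zbarsky \cite{Zb19} to count self-avoiding walks. For objects of size $m$ it gives the exponent $m^{1-1/d}$, up to logarithms, which would here be $L^{d-2+1/d}$. We remove the extra power by a lattice analogue of the density bound for minimal surfaces. The exponent $L^{d-2}$ appeared before in Sugimine's relaxation bound for the Ising model with plus boundary conditions \cite{Su02}.

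Section~2 introduces contours and section~3 the recursion. Theorem~\ref{main} is proved in section~4 and Theorem~\ref{slow} in section~5. Section~6 concludes.

\section{Preliminaries}

Distances are measured in the maximum norm. Constants $C_0$ depend only on $d$, while $c,C>0$ may also depend on $q$. All may change from line to line. We first take $q$ large and then $L$ large. We use the scales
\[
s=\ln^2L,\qquad \Delta=s^{d+1}L^{d-1},\qquad \Lambda=s^{2d+3}L^{d-2}
\]
and the window $J=[\beta_c-L^{-1/3},\beta_c+L^{-1/3}]$. Note that $e^{-cs}$ decays faster than any power of $L$.

\subsection{Bonds and contours}

Let $p=1-e^{-\beta}$, $x=e^\beta-1$ and $\kappa=\frac12\ln x$. Attach independent uniform numbers $U_e\in[0,1]$ to the bonds, and let $\omega=\omega_\beta(\sigma,U)$ be the set of satisfied bonds with $U_e\le p$. These bonds are \emph{open}. If $\sigma$ is canonical at $\beta$, then $(\sigma,\omega)$ has the Edwards--Sokal law $\mu_\beta$ \cite{ES88}. It gives probability $x^{|\omega|}/Z(\beta)$ to each pair in which all open bonds are satisfied. Given $\omega$, its connected components carry independent uniform colors.

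A site is \emph{isolated} if all its bonds are closed, \emph{full} if all are open, and \emph{mixed} otherwise. A full site cannot neighbor an isolated one, which implies:
\begin{itemize}
\item[(M)] In a connected set of sites, the mixed sites and their bonds determine the bonds at all other sites. If no site is mixed, all are full or all are isolated.
\end{itemize}
Let $v(\omega)$ be the number of non-isolated sites and $k(\omega)$ the number of components with at least one bond. Let $\|\omega\|$ be the number of pairs consisting of a mixed site and a closed bond at it. Since $2|\omega|=2dv-\|\omega\|$, summing over the spins gives the weight
\begin{equation}\label{FK}
z_\beta(\omega)=q^{k(\omega)}\,x^{dv(\omega)}\,q^{V-v(\omega)}\,e^{-\kappa\|\omega\|}.
\end{equation}

Take the union of all unit cells of dimensions $1,\dots,d$ whose bonds are all open. Its closed $\frac14$-neighborhood is the \emph{ordered region}, labeled $+$. The rest of the continuum torus is labeled $-$. The components of the common boundary are called \emph{surfaces}. They are made of faces of side $\frac12$. If $\|\gamma\|$ is the number of points in which the surface $\gamma$ cuts bonds, then $\|\omega\|=\sum_\gamma\|\gamma\|$. Every mixed site is within distance $\frac14$ of a surface. By (M), every point of a surface is within distance $1$ of a mixed site.

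A surface of diameter at most $s$ is a \emph{small contour}. It has an interior $\Int\gamma$, containing $|\Int\gamma|$ sites, and its \emph{type} is the label just outside. For a list $\mathcal L$ of contours, let $\Xi(\mathcal L)$ be the sum of $\prod K_\beta(\gamma)$ over all families of disjoint contours from $\mathcal L$. This is the partition function of the \emph{contour gas}. Its activities are defined inductively by
\begin{equation}\label{K}
K_\beta(\gamma)=e^{-\kappa\|\gamma\|}\times
\begin{cases}
(q/x^d)^{|\Int\gamma|}\;\Xi_-(\gamma)/\Xi_+(\gamma)&\text{for type }+,\\
q\,(x^d/q)^{|\Int\gamma|}\;\Xi_+(\gamma)/\Xi_-(\gamma)&\text{for type }-,
\end{cases}
\end{equation}
where $\Xi_\pm(\gamma)$ refers to the contours of type $\pm$ strictly inside $\gamma$. The same definitions apply to contours of any size in $\mathbb Z^d$.

We use the following facts of Pirogov--Sinai theory \cite[sections 4--6 and appendix]{BCT}; see also \cite{BCHPT}.
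\begin{enumerate}
\item[(F1)] Bond configurations correspond one-to-one to families of disjoint surfaces with matching labels. A surface has at most $C_0\|\gamma\|$ faces, and at most $C_0^m$ surfaces with $\|\gamma\|=m$ contain a given face.
\item[(F2)] Summing (\ref{FK}) over mutually external contours in a region of constant label, and over everything inside them, produces the factor $\Xi$ for the contours of that type in the region. The external contours have the same law as the external contours of the gas.
\item[(F3)] For large $q$ one has $\beta_c=\frac1d\ln q+O(q^{-1/d})$. At $\beta_c$ all contours obey $K_{\beta_c}(\gamma)\le e^{-\tau\|\gamma\|}$, where $\tau\to\infty$ as $q\to\infty$. The infinite-volume pressures $\psi^\infty_\pm$ of the two gases satisfy $d\ln x+\psi_+^\infty=\ln q+\psi_-^\infty$ there.
\end{enumerate}

\subsection{Skeletons}

The \emph{skeleton} $X=X(\omega)$ is the bond configuration obtained by erasing all small contours: the interior of each outermost small contour receives the label of its exterior. Let $N_B(X)$ count the mixed sites of $X$ in a set $B$, and $N(X)$ those on the whole torus. For a cube $B$ of $r^d$ sites, $r\le L$, let $\partial B$ be the set of sites on its faces.

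An example is the \emph{slab} in which exactly the bonds within $h$ consecutive layers are open, $0\le h\le L$. It has $v=hL^{d-1}$ and $\|X\|\le2L^{d-1}$. The cases $h=0,L$ are the two \emph{constant} skeletons.

\begin{lemma}\label{skeleton}
(a) $X(\omega)$ is increasing in $\omega$. Changing one bond of $\omega$ changes $X$ only within distance $2s$ of that bond.

(b) At most $2e^{C_0m}$ skeletons have $N=m$, and they satisfy $k(X)\le1+C_0m/s$.

(c) For a cube $B$ of side $r$, the skeletons with $N_B=m$ show at most $e^{C_0(m+r^{d-1})}$ bond patterns at the sites of $B$. At most $C_0m/s$ of the $k(X)$ components lie in $B\setminus\partial B$.
\end{lemma}

\begin{proof}
(a) The erasure can be done in two stages. First remove the components of the ordered region of diameter at most $s$. Then fill the components of the new complement of diameter at most $s$. Both operations are increasing. The final label of a point is determined by its old label and the small contours surrounding it, and these lie within distance $s$ of the point.

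(b), (c) Link mixed sites at distance at most $2$. All surfaces of $X$ have diameter greater than $s$, so each linked group has at least $s/2$ sites. Hence there are at most $2m/s$ groups. Choosing a root in each gives at most $(V+1)^{2m/s}\le e^m$ possibilities. Growing the groups from their roots and choosing their bonds gives at most $e^{C_0m}$ more, and (M) fixes the rest. In a cube there are in addition incomplete groups. These have roots within distance $2$ of $\partial B$, which can be chosen in $e^{C_0r^{d-1}}$ ways.

Finally, unless all bonds are open, each of the $k(X)$ components is bounded by a surface. By (F1) it therefore contains at least $s/C_0$ mixed sites.
\end{proof}

\subsection{Skeleton weights}

Let $W_\beta(X)$ be the sum of $z_\beta(\omega)$ over all $\omega$ with skeleton $X$. A small contour \emph{fits} $X$ if it avoids the surfaces of $X$ and lies in the region whose label is its type. It cannot surround a surface of $X$. By (F2), $W_\beta(X)$ is $z_\beta(X)$ times the partition function $\Xi$ of the fitting contours.

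We recall the cluster expansion \cite{KP86}. It expresses $\ln\Xi(\mathcal L)$ as $\sum_\Gamma\Phi(\Gamma)$, where a \emph{cluster} $\Gamma$ is a multiset from $\mathcal L$ with connected union, and $\Phi(\Gamma)$ is the product of its activities times a combinatorial coefficient. Let $\|\Gamma\|=\sum_{\gamma\in\Gamma}\|\gamma\|$, and let $\bar\Gamma$ be the connected set of sites within distance $2$ of $\Gamma$. If $|K_\beta(\gamma)|\le e^{-\tau\|\gamma\|/2}$ with $\tau$ large, the expansion converges, and for every site $y$
\begin{equation}\label{KP}
\sum_{\Gamma:\,y\in\bar\Gamma}|\Phi(\Gamma)|\,e^{\|\Gamma\|}\le\frac1{10},
\qquad
\Bigl|\frac{\Xi(\mathcal L_\gamma)}{\Xi(\mathcal L)}\Bigr|\le e^{\|\gamma\|}.
\end{equation}
Here $\mathcal L_\gamma$ consists of the members of $\mathcal L$ disjoint from $\gamma$. Only clusters of a single type occur below.

\begin{lemma}\label{weights}
For complex $|\beta-\beta_c|\le2/s$ the bounds (\ref{KP}) hold for the small contours, and
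\begin{equation}\label{W}
\begin{split}
\ln W_\beta(X)&=G_\beta(v(X))+k(X)\ln q-\kappa\|X\|+\rho_\beta(X),\\
G_\beta(v)&=v\,g_+(\beta)+(V-v)\,g_-(\beta),
\end{split}
\end{equation}
with analytic functions $g_\pm$ and $\rho_\beta(X)=\sum_\Gamma\Phi(\Gamma)\theta_X(\Gamma)$. The coefficient $\theta_X(\Gamma)\in[-1,1]$ depends only on the bonds of $X$ at $\bar\Gamma$ and vanishes unless $\bar\Gamma$ contains a mixed site. In particular $|\rho_\beta(X)|\le N(X)\le\|X\|$. Moreover
\begin{equation}\label{g}
|g_+(\beta_c)-g_-(\beta_c)|\le e^{-cs},\qquad 1\le g_+'-g_-'\le C\quad\text{for real }\beta .
\end{equation}
\end{lemma}

\begin{proof}
We show by induction on the interior volume, as is usual for complex parameters \cite{BI89}, that
\[
|\partial_\beta\ln K_\beta(\gamma)|\le C_1\|\gamma\|\diam\gamma
\]
with a fixed $C_1=C_1(d)$. Since $\diam\gamma\le s$, this bound and (F3) give $|K_\beta(\gamma)|\le e^{-(\tau-2C_1)\|\gamma\|}\le e^{-\tau\|\gamma\|/2}$. For a list of contours for which the bound is known,
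\begin{equation}\label{dXi}
\partial_\beta\ln\Xi(\mathcal L)=\sum_{\gamma\in\mathcal L}\partial_\beta K_\beta(\gamma)\,\Xi(\mathcal L_\gamma)/\Xi(\mathcal L).
\end{equation}
By (F1) and (\ref{KP}), the contours through a given face contribute an amount which tends to zero as $q\to\infty$. The interior of $\gamma$ contains at most $C_0\|\gamma\|\diam\gamma$ sites and faces. Differentiating (\ref{K}) therefore completes the induction.

Let $\psi_\pm=\sum\Phi(\Gamma)/|\bar\Gamma|$, summed over the clusters of small contours of type $\pm$ with $y\in\bar\Gamma$. This does not depend on $y$. Put $g_+=d\ln x+\psi_+$ and $g_-=\ln q+\psi_-$. Then (\ref{W}) holds if $\theta_X(\Gamma)$ is the indicator that all contours of $\Gamma$ fit $X$, minus the fraction of sites of $\bar\Gamma$ whose label is the type of $\Gamma$. By (M) this has the stated properties.

The expansions of $\psi_\pm$ and $\psi_\pm^\infty$ agree for $\|\Gamma\|\le s/C_0$, so (F3) and (\ref{KP}) give the first part of (\ref{g}). Equation (\ref{dXi}) on the whole torus gives $|\psi_\pm'|\le\frac12$. Together with $\partial_\beta\ln x=1/p$ this gives the second part.
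\end{proof}

Define
\[
M_\beta(v)=\partial_\beta G_\beta(v).
\]
This will turn out to be the typical value of $S$ at ordered volume $v$. By (\ref{g}) it increases with $v$. Cauchy's estimate gives, for real $|\beta-\beta_c|\le1/s$,
\begin{equation}\label{Cauchy}
\begin{gathered}
|\partial_\beta\ln W_\beta(X)-M_\beta(v(X))|\le Cs\|X\|,\\
|g_\pm''|\le Cs^2,\qquad |\partial_\beta^2\ln W_\beta(X)|\le Cs^2V .
\end{gathered}
\end{equation}
Since $\kappa\to\infty$ as $q\to\infty$, Lemma~\ref{skeleton}(b) and (\ref{W}) give, for $\beta\in J$ and $m\ge0$,
\begin{equation}\label{Peierls}
\sum_{X:\,\|X\|\ge m}W_\beta(X)\,e^{-G_\beta(v(X))}\le Ce^{-(\kappa-C_0)m}.
\end{equation}
At $\beta_c$ the function $G$ is constant up to $o(1)$. Hence $\ln Z(\beta_c)=G_{\beta_c}(v)+O(1)$ for every $v$, and
\begin{equation}\label{critical}
\mu_{\beta_c}(X)\ge c\,e^{-(\kappa+1)\|X\|},\qquad
\mu_{\beta_c}(\|X\|\ge m)\le Ce^{-(\kappa-C_0)m}.
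\end{equation}

\section{Skeleton Recursion}

We want to imitate $\mu_\beta$ conditioned on $v(X)=u$. The direct approaches meet three difficulties:
\begin{enumerate}
\item There are $\exp(cL^{d-1})$ relevant skeletons, too many to list.
\item A transfer matrix across a fixed plane is no better, because an interface may lie in that plane.
\item If the plane is chosen to suit the skeleton, a skeleton may be counted more than once.
\end{enumerate}
We resolve them by a rule which selects a unique sparse cut from only $O(\ln L)$ counts. Call a skeleton \emph{regular} if
\begin{equation}\label{regular}
N_B(X)\le\max(s^2r^{d-1},\,5\Lambda)\quad\text{for every cube $B$ of side }r\le L .
\end{equation}
Densities of $(\sigma,U)$ refer to counting measure times Lebesgue measure.

\begin{lemma}\label{sampler}
For $\beta>0$ and $u\in\{0,\dots,V\}$ there is a procedure of cost $e^{Cs\Lambda}$ which either reports, correctly, that no regular skeleton has $v=u$, or samples from a probability density $Q_{\beta,u}(\sigma,U)$. The density can be evaluated exactly at any point at the same cost. If $\beta\in J$ and the skeleton of $\omega_\beta(\sigma,U)$ is regular with $v=u$, then
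\begin{equation}\label{Qlower}
Q_{\beta,u}(\sigma,U)\ge\frac{e^{\beta S(\sigma)}}{2\,Z(\beta)\,\mu_\beta(v(X)=u)} .
\end{equation}
\end{lemma}

The rest of this section proves the lemma.

\subsection{Local weights}

Define $\widetilde W_\beta(X)$ like $W_\beta(X)$, but keep only the clusters with $\|\Gamma\|\le s$ in $\ln\Xi$. This is a positive number for every $\beta>0$. For $\beta\in J$, (\ref{KP}) gives
\begin{equation}\label{truncation}
|\ln\widetilde W_\beta(X)-\ln W_\beta(X)|\le Ve^{-s}.
\end{equation}
All small contours, their activities and the retained clusters can be listed by exhaustive search in $\exp(Cs^{d+1})\le e^\Lambda$ operations.

To make the factor $q^{k(X)}$ local, we color the components of $X$. Let the variable $\xi_y$ record the states of the $2d$ bonds at $y$ and, unless $y$ is isolated, a color. Let $f_y(\xi)$ be the product of
\begin{itemize}
\item the indicator that $y$ agrees with its neighbors about common bonds, and about the color across open bonds;
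\item the indicator that no small contour passes within distance $1$ of $y$;
\item the factor $q$ if $y$ is isolated, and a factor $x^{1/2}$ for each open bond at $y$;
\item $\exp\sum\Phi(\Gamma)/|\bar\Gamma|$, summed over the fitting clusters with $y\in\bar\Gamma$, $\|\Gamma\|\le s$.
\end{itemize}
The function $f_y\ge0$ depends only on the sites within distance $\ell=\lceil C_0s\rceil$ of $y$, which we call its \emph{range}. We set $f_y=0$ if $\xi$ is inconsistent there. Summing $\prod_yf_y$ over the colors gives $\widetilde W_\beta(X)$ for a skeleton $X$, and zero for any other bond configuration.

\subsection{Dissection}

A \emph{box} is a product of $d$ intervals of $\mathbb Z/L\mathbb Z$, where full circles are allowed. Given $\xi$, a box $B$ with longest side $r\ge8\ell$ is cut as follows.
\begin{enumerate}
\item Let $2^j$ be the largest power of two with $2^j\cdot2\ell\le r/2$. Centered on the longest side, mark $2^j$ consecutive transverse \emph{slices} of thickness $2\ell$.
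\item Count the mixed sites in the first and in the second half of these slices, and keep the half with fewer. Repeat until one slice is left. All ties are broken by a fixed rule.
\item Remove that slice. This leaves two boxes, or one if the side was a circle. We call them the \emph{children} of $B$.
\end{enumerate}
Starting from the torus, we cut until all sides are shorter than $8\ell$. The first $d$ cuts open the circles, and each later cut reduces a longest side to at most $3/4$ of its length. So the depth is $O(\ln L)$. Two children of a box are at distance greater than $2\ell$, and no range meets both.

Call the dissection \emph{admissible} if every removed slice has at most $5\Lambda$ mixed sites. The slice removed from $B$ has at most $2^{-j}N_B\le8\ell N_B/r$ of them. Since $8\ell s^2L^{d-2}\le\Lambda$, regular skeletons have admissible dissections.

\subsection{The recursion}

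A \emph{task} consists of
\begin{itemize}
\item a box $B$, and the values of $\xi$ on all slices removed on the way to $B$;
\item a prescribed number of non-isolated sites in $B$;
\item a list of subsets of $B$, each with a prescribed number of mixed sites.
\end{itemize}
Its value is the sum of $\prod f_y$ over all patterns $\xi$ on $B$ which obey the prescriptions and give an admissible dissection of $B$. The product runs over the $f_y$ whose range meets $B$. These depend only on $B$ and on the given slices.

Boxes which are too small to be cut are summed directly, at cost $\exp(Cs^d)$. For a larger box we branch over:
\begin{enumerate}
\item The $2j$ counts inspected by the cutting rule. They determine the slice, and they are added to the list of prescriptions.
\item The consistent pattern on the slice, with at most $5\Lambda$ mixed sites. By (M), which extends to the colors, there are at most $\exp(C\Lambda\ln L)$ such patterns.
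\item The division of each prescribed number between the children, after the share of the slice has been subtracted. Impossible divisions contribute zero.
\end{enumerate}
The value of a branch is the product of the values of the child tasks and of those $f_y$ whose range meets the slice but no child. Every contributing pattern belongs to exactly one branch, because the guessed counts are enforced as prescriptions. Thus the value of the task is exactly the sum of the values of its branches.

Each level adds $O(\ln L)$ prescriptions, so no list is longer than $O(\ln^2L)$. A task therefore has at most $\exp(C\Lambda\ln L+C\ln^3L)$ branches. With depth $O(\ln L)$ the total cost is $\exp(C\Lambda\ln^2L)=e^{Cs\Lambda}$.

The task for the torus with $u$ non-isolated sites yields the sum of $\widetilde W_\beta(X)$ over the skeletons with $v=u$ and admissible dissection. If this sum vanishes, no regular skeleton has $v=u$. Otherwise we descend the recursion and choose each branch with probability proportional to its value. This generates such a skeleton with probability proportional to $\widetilde W_\beta(X)$. The colors are discarded.

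\subsection{Filling in the bulk}

Given $X$, let $\mathcal L$ be the list of fitting contours in order of decreasing interior volume. In the contour gas the first member $\gamma$ is present with probability
\begin{equation}\label{accept}
K_\beta(\gamma)\,\Xi(\mathcal L_\gamma)/\Xi(\mathcal L).
\end{equation}
Accept it with this probability and delete it from the list. If it is accepted, delete also all contours which meet it or lie inside it. Then repeat. No remaining contour can surround an accepted one, and the gas factorizes between the inside and the outside of an accepted contour. So the accepted contours have the law of the external contours. Fill their interiors with the weights (\ref{FK}) by exhaustive enumeration. By (F2) the result has the law $\mu_\beta(\omega\,|\,X)$.

In the actual algorithm we evaluate the logarithm of the ratio in (\ref{accept}) from the clusters with $\|\Gamma\|\le s$, and cap the probability at $\frac12$. For $\beta\in J$ this changes an acceptance probability by a factor $1+O(s^de^{-s})$, and a rejection probability by a factor $1+O(K_\beta(\gamma)s^de^{-s})$. There are at most $CV$ acceptances, and $\sum_\gamma K_\beta(\gamma)\le CV$. Hence the probability of every $\omega$ changes by a factor $1+o(1)$.

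The skeleton and all decisions can be read off from $\omega$, so its probability $Q_{\beta,u}(\omega)$ can be computed exactly. For $\beta\in J$ and a regular skeleton with $v=u$, (\ref{truncation}) gives
\[
Q_{\beta,u}(\omega)\ge\tfrac12\,\mu_\beta(\omega)/\mu_\beta(v(X)=u).
\]
Finally, color the components of $\omega$ independently and draw $U$ uniformly subject to $\omega_\beta(\sigma,U)=\omega$. The resulting density is
\[
Q_{\beta,u}(\sigma,U)=\frac{Q_{\beta,u}(\omega)}{q^{k(\omega)+V-v(\omega)}\;p^{|\omega|}(1-p)^{S(\sigma)-|\omega|}} .
\]
With $x=p/(1-p)$ and $1-p=e^{-\beta}$ this yields (\ref{Qlower}) and proves Lemma~\ref{sampler}.

\subsection{The estimator}

Let $\beta$ run through the \emph{grid} of multiples of $1/V$ in $(0,\ln q]$. Let $Q$ be the uniform mixture of all available densities $Q_{\beta,u}$. There are at most $CV^2$ of them. Draw $T=\lceil e^{6\Lambda}\rceil$ independent samples $(\sigma^i,U^i)$ from $Q$ and put
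\begin{equation}\label{estimator}
\widehat n(E)=\frac1T\sum_{i:\,E(\sigma^i)=E}\frac1{Q(\sigma^i,U^i)} .
\end{equation}
The total cost is $e^{Cs\Lambda}$, which is (\ref{cost}).

\section{Properties of the Algorithm}

We have to show that for each $E\in I_L$ the density $Q$ is not too small on almost all configurations of energy $E$. Throughout, $S_0=-E$, and $\mu(E)$ denotes the probability under $\mu$ that the energy equals $E$.

\subsection{The energy at fixed skeleton}

\begin{lemma}\label{local}
Let $\beta\in J$. (a) $g_\pm''(\beta)\ge c$, and hence $\partial_\beta M_\beta(v)\ge cV$.

(b) If $N(X)\le s^2L^{d-1}$ and $|M_\beta(v(X))-S_0|\le2\Delta$, then $\mu_\beta(E\,|\,X)\ge2e^{-\Lambda}$.
\end{lemma}

\begin{proof}
We work under $\mu_\beta(\cdot\,|\,X)$ with $N(X)\le s^2L^{d-1}$. For the number $b=|\omega|$ of open bonds, differentiation gives
\begin{equation}\label{moments}
\partial_\beta\ln W_\beta=\frac{\langle b\rangle}p,\qquad
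\partial_\beta^2\ln W_\beta=\frac{\Var b-(1-p)\langle b\rangle}{p^2}.
\end{equation}
Two observations carry us from $b$ to $S$.

\emph{The bonds are almost independent given the spins.} Call a bond \emph{far} if its distance from the mixed sites of $X$ is at least $5$. A given contour is external with probability at most $K_\beta(\gamma)$. So, except with probability $Ve^{-s}$, all small contours have diameter at most $s/4$. In that case changing one far bond leaves the surfaces of $X$ untouched and creates only surfaces of diameter at most $s/2+3$. The skeleton then stays the same.

Now sweep through the far bonds, resample each from its law given $\sigma$, and reject any update which changes the skeleton. Each update preserves $\mu_\beta(\cdot\,|\,X)$, so the probability of any rejection is at most $dV^2e^{-s}$. Up to this error in total variation, the far satisfied bonds are therefore open independently with probability $p$, given $\sigma$.

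\emph{The energy contains a binomial part.} This is the conditioning device of \cite{DT77,JPSS}. Fix $cV$ pairs of neighboring sites, at mutual distance at least $2$, all of whose bonds are far. Call a pair \emph{active} if both its sites are isolated in $\omega$ and both spins are among the two smallest colors absent from its $4d-2$ outer neighbors.

By the first observation, with probability $1-o(1)$ a positive fraction of the pairs is isolated. Given $\omega$ and the other spins, each isolated pair is active with probability $4/q^2$, independently. So the number $a$ of active pairs is at least $cV$ with probability $1-o(1)$. Let $\mathcal F$ record $\omega$, the set of active pairs and all spins outside them. Given $\mathcal F$, the inner bond of each active pair is satisfied with probability $\frac12$, independently, and its outer bonds are unsatisfied. Thus
\begin{equation}\label{binomial}
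S=Y+\operatorname{Bin}(a,\tfrac12),\quad\text{with $Y$ and $a$ determined by }\mathcal F .
\end{equation}
In particular $\Var S\ge\langle a\rangle/4\ge cV$.

(a) For a constant skeleton $\ln W_\beta=Vg_\pm+\mathrm{const}$, and all bonds are far. Hence $\langle b\rangle=p\langle S\rangle+o(1)$ and $\Var b=p^2\Var S+p(1-p)\langle S\rangle+o(1)$. Equation (\ref{moments}) gives $Vg_\pm''=\Var S+o(1)\ge cV$.

(b) By (\ref{Cauchy}) and (\ref{moments}), $|\langle b\rangle/p-S_0|\le C\Delta$ and $\Var b\le Cs^2V$. By Chebyshev's inequality and the two observations, with probability $1-o(1)$
\begin{gather*}
|b-\langle b\rangle|\le s^2\sqrt V,\qquad |b-pS|\le CN(X)+s\sqrt V,\\
|S-Y-a/2|\le s\sqrt V .
\end{gather*}
Since $\sqrt V\le L^{d-1}$, the event that $a\ge cV$ and $|Y+a/2-S_0|\le C\Delta$ has probability at least $\frac12$. On this event Stirling's formula and (\ref{binomial}) give $S=S_0$ with conditional probability at least $cV^{-1/2}\exp(-C\Delta^2/V)$. As $\Delta^2/V=\Lambda/s$, the claim follows.
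\end{proof}

\subsection{How rare the energies are}

\begin{lemma}\label{rare}
(a) For $L^{d-1}\le m\le L^{d-1/2}$,
\[
\mu_{\beta_c}\bigl(|S-M_{\beta_c}(v(X))|>s^3\sqrt{Vm}\,\bigr)\le e^{-m}.
\]
(b) The end points of $I_L$ are $-M_{\beta_c}(V)+o(V)$ and $-M_{\beta_c}(0)+o(V)$. For all $E\in I_L$ one has $P(E)\ge\exp(-s^9L^{d-1})$.
\end{lemma}

\begin{proof}
(a) By (\ref{critical}), $\|X\|\le m$ except with probability $Ce^{-2m}$. Given such an $X$, (\ref{Cauchy}) gives $|\langle b\rangle/p-M_{\beta_c}(v(X))|\le Csm$. Moreover $\langle e^{\lambda b}\rangle=W_\beta(X)/W_{\beta_c}(X)$, where $x(\beta)=e^\lambda x(\beta_c)$. So (\ref{Cauchy}) also gives
\[
\ln\bigl\langle e^{\lambda(b-\langle b\rangle)}\bigr\rangle\le Cs^2V\lambda^2\quad\text{for }|\lambda|\le c/s .
\]
With $\lambda=\pm c\sqrt{m/V}$ we find $|b-\langle b\rangle|\le s^2\sqrt{Vm}$, except with probability $e^{-2m}$. Without the conditioning on $X$, the variable $b$ is binomial given $\sigma$. Hoeffding's inequality gives the same bound for $|b-pS|$. Adding these estimates proves (a).

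(b) Take $m=2L^{d-1}$ in (a). For the end points of $I_L$, and hence for all $E\in I_L$, the value $S_0$ lies within $2s^3L^{d-1/2}$ of the interval $[M_{\beta_c}(0),M_{\beta_c}(V)]$. Conversely, each constant skeleton has probability at least $c$. So within $o(V)$ of each end of this interval there is a value of $S$ with probability at least $c/V$. This locates the end points.

By Lemma~\ref{local}(a) we can choose a slab $X$, possibly constant, and $\beta=\beta_c+t$ with $|t|\le Cs^3L^{-1/2}$, such that $|M_\beta(v(X))-S_0|\le CL^{d-1}$. Then
\[
P(E)\ge W_\beta(X)\,\mu_\beta(E\,|\,X)\,e^{-tS_0}/Z(\beta_c).
\]
Taylor's formula gives $G_\beta(v)-tM_\beta(v)\ge G_{\beta_c}(v)-Cs^2Vt^2$. With (\ref{W}) and Lemma~\ref{local}(b) we get $\ln P(E)\ge-Cs^8L^{d-1}$.
\end{proof}

\subsection{Interfaces do not crumple}

For the analysis we replace the condition $v(X)=u$ by an umbrella weight,
\[
\mu_{\beta,u}=\zeta^{-1}\,e^{-|v(X)-u|}\,\mu_\beta ,
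\]
where $\zeta=\zeta(\beta,u)$ is the normalization.

\begin{lemma}\label{density}
For $\beta\in J$ and $0\le u\le V$,
\[
\mu_{\beta,u}(X\text{ is not regular})\le VL\,e^{-4\Lambda},\qquad
\mu_{\beta,u}\bigl(|v(X)-u|>sL^{d-1}\bigr)\le\tfrac14 .
\]
\end{lemma}

\begin{proof}
Let $B$ be a cube of side $r$, $s\le r\le L$, and let $N_B(X)=m$. We flatten the interfaces in $B$ while nearly keeping the ordered volume. If $B$ contains $v_B$ non-isolated sites, open all bonds within its lowest $\lfloor v_B/r^{d-1}\rfloor$ layers and close its other internal bonds. For $r=L$ the bonds joining opposite faces are not counted as internal. Let $X'$ be the skeleton of the result.

Let $H$ be the set of sites within distance $2s$ of $\partial B$, so that $|H|\le C_0sr^{d-1}$. Every small contour created by the flattening comes within distance $2$ of $\partial B$. Its erasure therefore affects only $H$. Hence $X'$ agrees with $X$ at all sites outside $B\cup H$, and
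\begin{gather*}
|v(X')-v(X)|\le Csr^{d-1},\qquad N_B(X')\le Csr^{d-1},\\
\|X'\|\le\|X\|-m+Cr^{d-1}.
\end{gather*}
Components which avoid $B\cup H$ are unchanged, so Lemma~\ref{skeleton}(c) gives $k(X)-k(X')\le|H|+C_0m/s$. If $\theta_X(\Gamma)\ne\theta_{X'}(\Gamma)$, then the connected set $\bar\Gamma$ either meets $H$, or lies in $B$ and contains a mixed site of $X$ or $X'$. By (\ref{KP}), $|\rho_\beta(X)-\rho_\beta(X')|\le m+Csr^{d-1}$. On $J$ we have $|g_+-g_-|\le\frac12$ by (\ref{g}). Inserting all this into (\ref{W}) gives
\[
\mu_{\beta,u}(X)\le\mu_{\beta,u}(X')\,\exp\bigl(-(\kappa-2)m+Csr^{d-1}\bigr).
\]
By Lemma~\ref{skeleton}(c), at most $\exp(C_0m+Csr^{d-1})$ skeletons with $N_B=m$ lead to the same $X'$. Since $\kappa\ge C_0+5$ for large $q$, we obtain $\mu_{\beta,u}(N_B=m)\le e^{-2m}$ for $m>s^2r^{d-1}$. Therefore
\[
\mu_{\beta,u}(N_B>s^2r^{d-1})\le\exp(-s^2r^{d-1}).
\]
Choose $r_0$ with $4\Lambda\le s^2r_0^{d-1}\le5\Lambda$. Then $s\le r_0\le L$. Sum the last bound over the cubes of side at least $r_0$. Every smaller cube lies in one of side $r_0$, so the first claim follows.

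For the second claim, divide the weights $W_\beta(X)e^{-|v(X)-u|}$ by $e^{G_\beta(u)}$. By (\ref{Peierls}) the event in question then has weight at most $C\exp(-sL^{d-1}/2)$. A single slab with $|v-u|\le L^{d-1}$ has weight at least $\exp(-CL^{d-1})$.
\end{proof}

\subsection{Every energy is covered}

A single temperature need not suit all configurations of a given energy, since states with and without a droplet may compete. We therefore let each configuration select its own temperature. The set $\Omega_E=\{(\sigma,U):E(\sigma)=E\}$ has measure $n(E)$.

\begin{lemma}\label{cover}
For $E\in I_L$ one has $Q\ge e^{-2\Lambda}/n(E)$ on a subset $\Omega_E'\subset\Omega_E$ of measure at least $(1-e^{-2\Lambda})\,n(E)$.
\end{lemma}

\begin{proof}
Call $(\beta,u)$ \emph{matched} if $\beta$ is a grid point in $J$ and $|M_\beta(u)-S_0|\le\Delta$. For a matched pair, Lemma~\ref{density} shows that the hypotheses of Lemma~\ref{local}(b) hold with $\mu_{\beta,u}$-probability at least $\frac12$. Hence $\mu_\beta(E)\ge\zeta\,\mu_{\beta,u}(E)\ge\zeta e^{-\Lambda}$. On the event $v(X)=u$ we have $\mu_\beta=\zeta\mu_{\beta,u}$. It follows that
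\begin{gather}
\mu_\beta(v(X)=u)\le e^{\Lambda}\mu_\beta(E),\label{match1}\\
\mu_\beta(v(X)=u,\ X\text{ not regular}\,|\,E)\le VL\,e^{-3\Lambda}.\label{match2}
\end{gather}

Let $(\sigma,U)$ be uniform on $\Omega_E$. For every $\beta$ the pair $(\sigma,\omega_\beta)$ has the law $\mu_\beta(\cdot\,|\,E)$. By Lemma~\ref{skeleton}(a), $v_\beta=v(X(\omega_\beta))$ increases with $\beta$. We follow the mismatch $D(\beta)=M_\beta(v_\beta)-S_0$ across $J$.

Lemma~\ref{rare}(a) with $m=L^{d-3/4}$, together with the lower bound on $P(E)$, gives $|D(\beta_c)|\le s^3L^{d-3/8}$, except with probability $\exp(-L^{d-1})$. Now $M$ increases with $v$, and with $\beta$ at a rate of at least $cV$. Between $\beta_c$ and either end of $J$ the mismatch therefore changes by at least $cL^{d-1/3}$. So it is negative at the first grid point of $J$ and positive at the last.

Between neighboring grid points $p$ changes by at most $1/V$. The probability that $j$ or more bonds open in one step is thus at most $d^j/j!$. Except with probability $\exp(-L^{d-1})$, no step opens more than $L^{d-1}$ bonds. By Lemma~\ref{skeleton}(a) and (\ref{Cauchy}), each step then changes $D$ by at most $Cs^dL^{d-1}\le\Delta$. Hence $(\beta,v_\beta)$ is matched for some $\beta$.

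Summing (\ref{match2}) over the at most $V^2$ matched pairs shows that the skeleton at this $\beta$ is regular, except with probability $V^3Le^{-3\Lambda}$. All exceptions together have probability below $e^{-2\Lambda}$. Outside them, (\ref{Qlower}), (\ref{match1}) and $\mu_\beta(E)=n(E)e^{\beta S_0}/Z(\beta)$ give
\[
Q_{\beta,v_\beta}(\sigma,U)\ge e^{-\Lambda}/(2n(E)).
\]
The mixture $Q$ loses at most a further factor $CV^2$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Split the sum (\ref{estimator}) into the samples in $\Omega_E'$ and those in $\Omega_E\setminus\Omega_E'$. The mean of the first part is the measure of $\Omega_E'$. Its variance is at most $e^{2\Lambda}n(E)^2/T\le e^{-4\Lambda}n(E)^2$. The second part is non-negative, with mean at most $e^{-2\Lambda}n(E)$. The inequalities of Chebyshev and Markov give
\[
|\widehat n(E)/n(E)-1|\le3e^{-\Lambda},
\]
except with probability $2e^{-\Lambda}$. There are at most $dV+1$ energies, so the first assertion follows.

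To sample at energy $E$, draw from $Q$, reject if the energy is not $E$, and otherwise accept with probability $\min\{1,\,e^{-3\Lambda}/(\widehat n(E)\,Q)\}$. On $\Omega_E$ the accepted density is proportional to $\min\{Q,\,e^{-3\Lambda}/\widehat n(E)\}$. This is constant on $\Omega_E'$ and no larger elsewhere. The accepted law is therefore within $e^{-2\Lambda}$ of uniform. A trial succeeds with probability at least $e^{-3\Lambda}/2$, so $T$ trials all fail with probability less than $e^{-\Lambda}$. This proves the second assertion. \qed

\section{Slowing Down with Energy-Dependent Weights}

We now prove Theorem~\ref{slow}. The strategy is to show that every path from a slab to a small droplet passes through a shape with excess area. Such a shape is rare among the configurations of its own energy, so no weight $w(E)$ can enhance it. In this section $\beta=\beta_c$.

\subsection{Two geometric facts}

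Let $f=\pm1$ be the label of the sites in a skeleton $X$. Let $\Pi_i$ be the fraction of lattice lines in direction $i$ on which $f$ is not constant. Each bond with unequal labels contributes to $\|X\|$, and each such line contains at least two of them. Hence
\begin{equation}\label{lines}
\|X\|\ge2L^{d-1}\sum_i\Pi_i .
\end{equation}
Define $\nu_0$ by $2d\,\nu_0^{1-1/d}=\frac12$.

\begin{lemma}\label{shape}
There are $0<\eta<\delta\le\frac1{10}$, depending only on $d$, with these properties.

(a) If $\nu_0/2\le v(X)/V\le1-\nu_0/2$ and $1-2\delta\le\Pi_i\le1-\delta$ for some $i$, then $\|X\|\ge(2+\delta)L^{d-1}$.

(b) If $v(X)/V=\frac12+o(1)$ and $\|X\|\le(2+\eta)L^{d-1}$, then $\Pi_i>1-\delta$ for some $i$.
\end{lemma}

\begin{proof}
(a) Let $h$ be the fraction of $+$ sites on a line in direction $i$, regarded as a function on the $(d-1)$-dimensional torus of lines. After exchanging the labels if necessary, $h=0$ on a fraction at least $\delta/2$ of the lines. The mean of $h$ is at least $\nu_0/2$. So for $0<t<\nu_0/4$ the set $\{h>t\}$ contains a fraction at least $\nu_0/4$ of the lines.

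The isoperimetric inequality \cite{BL91} says that a subset of this torus has at least $\alpha^{(d-2)/(d-1)}L^{d-2}/C_0$ boundary bonds if both it and its complement have density at least $\alpha>0$. Take $\alpha=\delta/2\le\nu_0/4$ and integrate over $t$. The number of transverse bonds with unequal labels is at least
\[
L\sum_{\langle y,y'\rangle}|h(y)-h(y')|\ge\frac{\nu_0}{4C_0}\Bigl(\frac\delta2\Bigr)^{\frac{d-2}{d-1}}L^{d-1}\ge5\delta L^{d-1},
\]
provided $\delta$ is small. The bonds in direction $i$ add at least $2(1-2\delta)L^{d-1}$.

(b) We use an argument of the type of ref.~\cite{FKN}, which is elementary for fixed $d$. Write $f=\sum_Ff_F$, $F\subset\{1,\dots,d\}$, for the orthogonal decomposition \cite{ES81} in which $f_F$ depends only on the coordinates in $F$ and has mean zero in each of them. Brackets now denote averages over sites. The variance of $f$ along a line is at most $1$, and it vanishes on a constant line. So $\sum_{F\ni i}\langle f_F^2\rangle\le\Pi_i$. With (\ref{lines}) this gives
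\[
\sum_F|F|\,\langle f_F^2\rangle\le1+\frac\eta2,\qquad\text{while}\qquad\sum_{F\ne\emptyset}\langle f_F^2\rangle=1-o(1).
\]
Thus $\bar f=\sum_if_{\{i\}}$ satisfies $\langle(f-\bar f)^2\rangle\le\eta$. Since $f^2=1$ and $|\bar f|\le2d$, it follows that $\langle(\bar f^2-1)^2\rangle\le C_0\eta$.

Put $a_i=\langle f_{\{i\}}^2\rangle$, so that $\sum_ia_i\ge1-\eta$. For $i\ne j$ the $\{i,j\}$ component of $\bar f^2-1$ is $2f_{\{i\}}f_{\{j\}}$. Hence $4a_ia_j\le C_0\eta$. The largest $a_i$ is at least $1/(2d)$, so all the others are at most $C_0\eta$. For the largest one, $\Pi_i\ge a_i\ge1-C_0\eta>1-\delta$ if $\eta$ is small.
\end{proof}

\subsection{Proof of Theorem \ref{slow}}

Define the expected ordered fraction at energy $E$, and a reference area, by
\[
\nu(E)=\frac{-E-M_{\beta_c}(0)}{M_{\beta_c}(V)-M_{\beta_c}(0)},\qquad
A(\nu)=\min(2,\;2d\,\nu^{1-1/d}).
\]
Consider energies with $\nu_0/2\le\nu\le3/4$. A slab or a cubic droplet gives a skeleton with $v=\nu V+O(L^{d-1})$ and $\|X\|\le A(\nu)L^{d-1}$. By (\ref{critical}) and Lemma~\ref{local}(b),
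\[
P(E)\ge\exp\bigl(-[(\kappa+1)A(\nu)+o(1)]\,L^{d-1}\bigr).
\]
Call $(\sigma,U)$ \emph{exceptional} if its energy is in this range and the skeleton of $\omega_{\beta_c}(\sigma,U)$ satisfies
\[
|v(X)/V-\nu|>L^{-1/4}\qquad\text{or}\qquad\|X\|>(A(\nu)+\eta)L^{d-1}.
\]
Given the energy, the first alternative has probability at most $\exp(-2L^{d-1})$, by Lemma~\ref{rare}(a) with $m=L^{d-3/4}$. By (\ref{critical}) the second has conditional probability at most $\exp(-(\kappa\eta-C_0)L^{d-1})$, which obeys the same bound for large $q$. Weights $w(E)$ do not alter the law at given energy. So for any weights, and for independent uniform $U$, the pair $(\sigma,U)$ is exceptional with probability at most $\exp(-L^{d-1})$.

Choose one $U$, independent of the whole sequence $\sigma_0,\dots,\sigma_t$. Suppose that the energy visits both regions named in the theorem. By Lemma~\ref{rare}(b), the sequence contains a stretch along which $\nu$ runs between $\nu_0+o(1)$ and $\frac12+o(1)$ without leaving this interval. Suppose that no pair in the stretch is exceptional.

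At the end with $\nu=\frac12+o(1)$, Lemma~\ref{shape}(b) gives $\Pi_i>1-\delta$ for some $i$. At the other end $A(\nu)=\frac12+o(1)$, so (\ref{lines}) gives $\Pi_i<\frac12$. A change of one spin alters at most $2d$ bonds of $\omega$. By Lemma~\ref{skeleton}(a) it changes $\Pi_i$ by at most $Cs^d/L^{d-1}=o(1)$. At some time, therefore, $1-2\delta\le\Pi_i\le1-\delta$. By Lemma~\ref{shape}(a) the pair at that time is exceptional, a contradiction.

So one of the $t+1$ pairs is exceptional, and the union bound completes the proof. \qed

\section{Outlook and Conclusions}

For large $q$, flattening the energy histogram leaves a single-spin simulation with a cost of surface order. This cost is not inherent in the problem. Once the bulk phases are summed out, only the intersections of the interfaces with suitable cuts have to be enumerated, and the exponent drops from $L^{d-1}$ to $L^{d-2}$, up to logarithms.

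The results are asymptotic. The threshold $q_0$ comes from Pirogov--Sinai theory, the powers of $\ln L$ have not been optimized, and the algorithm has not been implemented. We make no claim about its speed on lattices of practical size. It remains open whether a polynomial cost is possible for $d\ge3$, and whether the bound (\ref{cost}) extends to weak transitions such as that of the $3d$ three-state Potts model.

\begin{thebibliography}{99}

\bibitem{Ba10} B. Bauer, E. Gull, S. Trebst, M. Troyer and D. A. Huse, \emph{Optimized broad-histogram simulations for strong first-order phase transitions: droplet transitions in the large-$Q$ Potts model}, J. Stat. Mech. (2010) P01020; arXiv:0912.1192.

\bibitem{Be00} B. A. Berg, \emph{Introduction to multicanonical Monte Carlo simulations}, Fields Inst. Commun. 26 (2000) 1; arXiv:cond-mat/9909236.

\bibitem{BeNe92} B. A. Berg and T. Neuhaus, Phys. Rev. Lett. 68 (1992) 9.

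\bibitem{Bi82} K. Binder, Phys. Rev. A 25 (1982) 1699.

\bibitem{BL91} B. Bollob\'as and I. Leader, \emph{Edge-isoperimetric inequalities in the grid}, Combinatorica 11 (1991) 299.

\bibitem{BCHPT} C. Borgs, J. Chayes, T. Helmuth, W. Perkins and P. Tetali, \emph{Efficient sampling and counting algorithms for the Potts model on $\mathbb Z^d$ at all temperatures}, Random Struct. Algorithms 63 (2023) 130; arXiv:1909.09298.

\bibitem{BCT} C. Borgs, J. T. Chayes and P. Tetali, \emph{Tight bounds for mixing of the Swendsen--Wang algorithm at the Potts transition point}, Probab. Theory Relat. Fields 152 (2012) 509; arXiv:1011.3058.

\bibitem{BI89} C. Borgs and J. Z. Imbrie, Commun. Math. Phys. 123 (1989) 305.

\bibitem{DKS} R. Dobrushin, R. Koteck\'y and S. Shlosman, \emph{Wulff Construction: A Global Shape from Local Interaction}, Amer. Math. Soc., 1992.

\bibitem{DT77} R. L. Dobrushin and B. Tirozzi, Commun. Math. Phys. 54 (1977) 173.

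\bibitem{ES88} R. G. Edwards and A. D. Sokal, Phys. Rev. D 38 (1988) 2009.

\bibitem{ES81} B. Efron and C. Stein, Ann. Statist. 9 (1981) 586.

\bibitem{FKN} E. Friedgut, G. Kalai and A. Naor, Adv. Appl. Math. 29 (2002) 427.

\bibitem{HPR} T. Helmuth, W. Perkins and G. Regts, \emph{Algorithmic Pirogov--Sinai theory}, Probab. Theory Relat. Fields 176 (2020) 851.

\bibitem{JPSS} V. Jain, W. Perkins, A. Sah and M. Sawhney, \emph{Approximate counting and sampling via local central limit theorems}, STOC 2022; arXiv:2108.01161.

\bibitem{KP86} R. Koteck\'y and D. Preiss, Commun. Math. Phys. 103 (1986) 491.

\bibitem{LeZi90} K. Leung and R. K. P. Zia, J. Phys. A 23 (1990) 4593.

\bibitem{NeHa03} T. Neuhaus and J. S. Hager, J. Stat. Phys. 113 (2003) 47; arXiv:cond-mat/0201324.

\bibitem{Su02} N. Sugimine, \emph{A lower bound on the spectral gap of the 3-dimensional stochastic Ising models}, J. Math. Kyoto Univ. 42 (2002) 751.

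\bibitem{ToVa77} G. M. Torrie and J. P. Valleau, J. Comput. Phys. 23 (1977) 187.

\bibitem{VoLi26} T. Vogel and Y. W. Li, \emph{Accelerating multicanonical sampling with irreversibility}, arXiv:2601.18980.

\bibitem{Wi16} N. B. Wilding, \emph{Improved grand canonical sampling of vapour-liquid transitions}, arXiv:1511.07639.

\bibitem{Zb19} S. Zbarsky, \emph{Asymptotically faster algorithm for counting self-avoiding walks and self-avoiding polygons}, arXiv:1903.04054.

\end{thebibliography}

\end{document}
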